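# Ising chain in the Rényi statistics: exact location and nature of the entropic phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a segment of $L$ spins in an Ising ring of $N$ spins. The Rényi index $q$ is fixed by requiring the energy and the physical temperature to equal their microcanonical values. Ignatyuk and Moina found numerically that $q$ and the entropy jump at a length $L_{\rm trans}$, and conjectured that $L_{\rm trans}\propto N$. We prove that $L_{\rm trans}/N$ converges at every positive temperature, and we determine the limit. At temperatures above $2J/\ln3$, we obtain $L_{\rm trans}$ up to rounding. Below the transition, the Rényi and microcanonical distributions coincide asymptotically. Above it, the Rényi state is a mixture of two phases with macroscopically different energies, and the entropy jump is extensive.

**Key words:** Rényi statistics, microcanonical ensemble, entropic phase transition, Ising model

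## 1. Introduction

A system that exchanges energy with a finite bath is not described exactly by the Gibbs distribution. If the heat capacity $C_{VE}$ of the bath is constant, the Boltzmann factor becomes a power law with $|q-1|=1/C_{VE}$ [1, 2]. Power laws also arise when the Boltzmann factor is averaged over a gamma-distributed inverse temperature [3, 4]. The same distributions maximize the Rényi entropy, and Bashkirov [5] proposed to regard $1-q$ as the order parameter of an *entropic phase transition*.

Ignatyuk and Moina [6] examined this idea for a segment of an isolated Ising ring. In their Problem I, the index and the Lagrange parameter are found by matching the energy and the temperature to the microcanonical ones, and the solution of largest entropy is selected. For $N=100$ and $200$, they found $q\approx1+1/C_{VE}$ for short segments, followed by a jump to $q<1$ at a length $L_{\rm trans}$. They obtained no analytical expression for this length, and suggested on numerical grounds that it is proportional to $N$. We know of no later treatment of the problem.

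Several related results should be mentioned. The saddle-point analysis of ensembles with non-Boltzmann weights, which we use, was developed in [7, 8]. Two-component mixtures appear in the maximization of the Rényi entropy rate at a fixed $q<1$ [9]. The Ising model at a fixed $q\geqslant1$ was studied in [10]. In these works the weight is prescribed, whereas in Problem I the index is an unknown, and it turns out to differ from unity by $O(1/N)$.

In this paper, we solve Problem I for long chains. We prove that $L_{\rm trans}/N$ tends to an explicit function $\lambda_{\rm c}$ of temperature, with limits $1/2$ and $1$ at low and high temperatures. We also identify the states on both sides of the transition and the mechanism that produces it.

Section 2 formulates the problem, and section 3 gives relations that hold at a finite size. The solution with $q>1$ is found in section 4. Section 5 contains the main result, statement 4, and its explicit forms. The last section lists the questions left open. Two asymptotic calculations are placed in the appendices.

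## 2. The Ising chain in the microcanonical and Rényi ensembles

Consider a ring of $N$ spins with coupling $J>0$ and exactly $M$ domain walls, i.e., pairs of antiparallel neighbours. A segment of $L$ spins has $n=L-1$ bonds, and the other $m=N-n$ bonds form the bath. We put

$$a=M/N<1/2,\qquad \lambda=n/N,\qquad t=m/n .$$

Throughout, $N\to\infty$, with $a$ tending to a limit in $(0,1/2)$. The same letters denote the ratios and their limits.

A segment with $K$ walls has energy $-J(n-2K)$ and degeneracy $2\binom nK$. The possible values of $K$ lie between $K_-=\max(0,M-m)$ and $K_+=\min(M,n)$. The microcanonical law of $K$ is

$$P_K=\binom nK\binom m{M-K}\Big/\binom NM ,\tag{2.1}$$

with mean $na$. We shall need the functions

$$s(x)=-x\ln x-(1-x)\ln(1-x),\qquad \sigma(x)=s'(x)=\ln\frac{1-x}{x},\qquad c(x)=x(1-x)\sigma^2(x),$$

and the inverse $X(b)=1/(1+{\rm e}^b)$ of $\sigma$. Both $\sigma$ on $(0,1/2]$ and $X$ on $[0,\infty)$ are decreasing and strictly convex. We write $\sigma_a=\sigma(a)$.

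The temperature of the infinite chain is $\Theta=2J/\sigma_a$. To leading order, the heat capacities of the segment and the bath are $C_V=nc(a)$ and $C_{VE}=mc(a)$. The microcanonical temperature used in [6] is given by

$$b_N\equiv\frac{2J}{T_{\rm micro}}=\sigma_a-\frac{1-2a}{2Na(1-a)}=\sigma_a-\frac{\sinh\sigma_a}{N}.\tag{2.2}$$

Let $q>0$ be the Rényi index and $T>0$ the Lagrange parameter. Put $\eta=1-q$ and $\theta=qT/2J$. The Rényi distribution of [6] with the microcanonical mean energy is

$$p_K=\frac2Z\binom nK\Big(\frac{\tau_K}{\theta}\Big)^{-1/\eta},\qquad \tau_K=\theta+\eta(K-na),\qquad K_-\leqslant K\leqslant K_+ .\tag{2.3}$$

At $\eta=0$, the power is replaced by its exponential limit. The entropy is $S=\ln Z$. The physical temperature of [6] satisfies $2J/T_{\rm ph}=\langle1/\tau_K\rangle$. Problem I is therefore the system

$$\langle K\rangle=na,\tag{2.4}$$

$$\langle1/\tau_K\rangle=b_N .\tag{2.5}$$

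The solution of largest entropy is called the *selected* one, and its index is $q^*$.

Levels with $\tau_K\leqslant0$ are given zero weight; this is "option 2" of [6]. "Option 1" discards any solution having such a level, and we indicate where this matters. We define $L_{\rm trans}+1$ as the smallest length at which a solution with $q\leqslant1$ exists.

It is convenient to use the scaled variables $x=K/n$ and $\zeta=n\eta$, and to put

$$\tau(x)=\theta+\zeta(x-a),\qquad g=1/\tau,\qquad f(x)=s(x)-\int_a^xg(z)\,{\rm d}z .$$

By the Stirling formula, on the retained levels

$$p_K=\exp[nf(x)-S+O(\ln N)].\tag{2.6}$$

The range of $x$ is $I=[x_-,y]$, where $x_-=\max\{0,a-(1-a)t\}$ and $y=\min\{1,a+at\}$.

## 3. Some exact relations for the matching problem

We first show that the selection rule picks the smallest index.

**Statement 1.** *Let a solution occupy more than one level, and let it either have $q\geqslant1$ or have no rejected level. Then its entropy exceeds that of every solution with a larger index.*

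*Proof.* Let $\rho$ be its distribution over spin configurations. The sum $\sum\rho_i^q$ is strictly concave for $q<1$ and strictly convex for $q>1$, and the Shannon entropy is strictly concave. Hence the Lagrange (Kuhn–Tucker) conditions (2.3) make $\rho$ the unique maximizer of the Rényi entropy $S_q$ at the given mean energy.

For another solution $\rho'$ with $q'>q$, we get $S_q(\rho)\geqslant S_q(\rho')\geqslant S_{q'}(\rho')$. Equality throughout would require $\rho=\rho'$ to be uniform on its support, which is impossible on several levels. ∎

Next, let $\lambda$ tend to a limit in $(0,1)$, and keep $\zeta$ bounded. For $\zeta>0$, consider only those $\theta$ at which no level is rejected. Raising $\theta$ multiplies the weights by an increasing function of $K$, so it raises $\langle K\rangle$. The mean is below $na$ for the smallest admissible values of $\theta$. For large $N$, it is above $na$ as $\theta\to\infty$.

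Thus (2.4) determines $\theta$ as a continuous function of $\zeta$. We denote the resulting value of $\langle1/\tau_K\rangle$ by $B_N(\zeta)$. This function is continuous, and (2.5) reads $B_N(\zeta)=b_N$.

For $q<1$, we use the gamma representation of [3, 4],

$$\tau^{-1/\eta}\propto\int_0^\infty b^{1/\eta-1}{\rm e}^{-b\tau/\eta}\,{\rm d}b .$$

It defines a joint law of $K$ and a random variable $b>0$ with the following properties.

* Given $K$, the variable $b$ is gamma distributed with mean $1/\tau_K$ and shape $1/\eta$. Hence (2.5) means $\langle b\rangle=b_N$.
* Given $b$, the variable $K$ is binomial with parameters $n$ and $X(b)$, conditioned on the retained levels.

At $q=1$, the same holds with $b\equiv1/\theta$.

**Statement 2.** *If $n\leqslant M$, there is no solution with $q\leqslant1$. The same is true for every $n$ if the restriction $K\leqslant M$ is removed from (2.3).*

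*Proof.* In both cases the binomial law is truncated only from below, so $\langle K\,|\,b\rangle\geqslant nX(b)$. The Jensen inequality gives $a\geqslant\langle X(b)\rangle\geqslant X(b_N)$. But $b_N<\sigma_a$, so $X(b_N)>a$. ∎

The entropic transition is therefore caused by the cut-off $K\leqslant M$.

## 4. The single-phase solution

**Statement 3.** *Let $\lambda$ tend to a limit in $(0,1)$. For large $N$, there is a solution with $q>1$. The solution with the smallest such index satisfies*

$$q=1+\frac{1+o(1)}{C_{VE}},\qquad S=ns(a)+\ln2+\tfrac12\ln(1-\lambda)+o(1),\qquad \sum_K|p_K-P_K|\to0 .\tag{4.1}$$

*Proof.* Let $\zeta$ range over a fixed interval $[-C,0]$, and impose (2.4). The second differences of $\ln p_K$ do not exceed $-4/(n+2)$. Hence $x$ concentrates at the mode, and the mode tends to $a$.

We have the exact relation

$$(K+1)p_{K+1}=(n-K)p_K\exp\Big[-n\int_x^{x+1/n}g(z)\,{\rm d}z\Big].\tag{4.2}$$

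The ratio $p_{K+1}/p_K$ is at least one at $x=a-\delta$ and at most one at $x=a+\delta$, for every small $\delta>0$. This forces $\theta\to1/\sigma_a$.

The Laplace method now applies uniformly in $\zeta$. The variable $K$ obeys a Gaussian local limit law, with convergence of moments. Its variance is asymptotically $nV$, where

$$\frac1V=\frac1{a(1-a)}+g'(a),\qquad v\equiv\frac V{a(1-a)}=\frac{1+o(1)}{1-\zeta c(a)} .\tag{4.3}$$

The sequence $p_K/\tau_K$ is also log-concave. Thus the tails give exponentially small contributions to $B_N$ as well.

Sum (4.2) over $K$; the boundary terms are exponentially small. Expand the result around $x=a$, using $\langle x-a\rangle=0$. With all derivatives taken at $a$, we obtain

$$a=(1-a){\rm e}^{-g(a)}\Big[1-\frac{g'}{2n}+\frac V{2n}\Big(\frac{2g'}{1-a}+g'^2-g''\Big)\Big]+o(1/n).$$

On the other hand, $B_N=g(a)+Vg''/2n+o(1/n)$. Eliminating $g(a)$ and using $Vg'=1-v$, we find

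$$B_N(\zeta)-b_N=\frac{\sinh\sigma_a}{n}\,[\,v-(1-\lambda)+o(1)\,].\tag{4.4}$$

For large $C$, this expression changes sign in $[-C,0]$. All its zeros there tend to $\zeta=-\lambda/[(1-\lambda)c(a)]$, which gives the first formula in (4.1).

At such a zero, the variance is asymptotically $na(1-a)(1-\lambda)$, as for (2.1). The two laws then have the same local limit, so their distance tends to zero. Finally, compare (2.3) with this local limit at $|K-na|\leqslant1$. This gives $Z=2{\rm e}^{ns(a)}\sqrt v\,[1+o(1)]$. ∎

The relation $q=1+1/C_{VE}$ was associated in [6] with escort averages. We see that it follows from the ordinary averages (2.4) and (2.5).

Under option 1, this solution survives if $\tau(y)>0$ in the limit, and is discarded if $\tau(y)<0$. By (4.1), the latter happens exactly when

$$(1-a)\sigma_a<1\qquad\text{and}\qquad\lambda>\frac{a\sigma_a}{1+a\sigma_a}.$$

The first inequality means $a>0.218$, or $M\geqslant44$ at $N=200$. This accounts for the gap that opens in [6] at $M\approx40$–$60$.

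## 5. The entropic phase transition

### 5.1. The critical fraction

Let $2a\leqslant\lambda<1$, so that $y=a/\lambda\leqslant1/2$. For $\beta>\sigma_a$, define

$$u=\max\{x_-,X(\beta)\},\quad k=\frac{\beta-\sigma_a}{a-u},\quad\gamma=\sigma_a-k(y-a),\quad w=\frac{y-a}{y-u},\quad r=\frac\beta\gamma .\tag{5.1}$$

These quantities describe a cold phase at $x=u$ and a hot phase at $x=y$. Their weights are $w$ and $1-w$, and $g$ takes the values $\beta$ and $\gamma$ in them. By construction, $wu+(1-w)y=a$ and $w\beta+(1-w)\gamma=\sigma_a$.

The difference $f(u)-f(y)$ between the two phases is

$$G(\beta,\lambda)=(y-u)\Lambda(\beta,\gamma)-s(y)+s(u),\qquad\Lambda(\beta,\gamma)=\frac{\beta\gamma\ln(\beta/\gamma)}{\beta-\gamma}.\tag{5.2}$$

Here $\Lambda$ is the mean of $g$ over $[u,y]$, so it increases in both arguments. We extend it continuously by $\Lambda=0$ for $\gamma\leqslant0$. The critical fraction is

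$$\lambda_{\rm c}(a)=\min\{\lambda:\ G(\beta,\lambda)=0\ \text{for some }\beta>\sigma_a\}.\tag{5.3}$$

**Statement 4 (main result).** *For every $a\in(0,1/2)$,*

$$\frac{L_{\rm trans}}N\to\lambda_{\rm c}(a),\qquad\max\{1/2,\,2a\}<\lambda_{\rm c}(a)<1 .\tag{5.4}$$

*(i) If $0<\lambda<\lambda_{\rm c}$, the selected solution obeys (4.1).*

*(ii) If $\lambda_{\rm c}<\lambda<1$, then $q^*<1$ for large $N$. Every subsequence has a further subsequence along which, for some zero $\beta$ of $G(\cdot,\lambda)$, the law of $K/n$ tends to $w\delta_u+(1-w)\delta_y$, and*

$$n(1-q^*)\to\zeta=\frac{\ln r}{s(y)-s(u)},\qquad\frac Sn-s(a)\to s(y)-s(a)+\frac1\zeta\ln\Big(1-w+\frac wr\Big)>0 .\tag{5.5}$$

*In particular, $\sum_K|p_K-P_K|\to2$. For all but countably many $\lambda$, the whole sequence converges and $\beta$ is the largest zero.*

*(iii) Between $L_{\rm trans}$ and $L_{\rm trans}+1$, the entropy rises by an amount of exact order $N$, and $q^*$ falls by an amount of exact order $1/N$.*

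*Formula (5.4) and part (ii) hold under both options.*

We prove this in the next three subsections.

### 5.2. Properties of the coexistence condition

**(a) Signs.** Since $\beta\geqslant\sigma(u)$ and $\sigma$ is strictly convex, the line $\sigma_a-k(x-a)$ lies below $\sigma$ for $a<x\leqslant1/2$. Thus $\gamma<\sigma(y)$. Convexity also shows that $k$ increases with $\beta$, so $\gamma$ decreases.

If $\gamma\leqslant0$, then $G<0$. This covers large $\beta$, and also $\lambda=2a$.

As $\beta\downarrow\sigma_a$, the line becomes the tangent to $\sigma$ at $a$. If $\gamma$ has a positive limit, then $G\to\int_a^y(g-\sigma)\,{\rm d}x$. This is negative, because the convex function $g$ lies below its chord, which is that tangent. If the limit of $\gamma$ is not positive, then $G\to s(a)-s(y)<0$.

**(b) Monotonicity.** *If $G(\beta,\lambda)\geqslant0$, then $G(\beta,\lambda')>0$ for all $\lambda'\in(\lambda,1)$.*

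As $\lambda$ grows, $y$ decreases and $x_-$ does not decrease. While $x_-\leqslant X(\beta)$, the quantities $u$ and $k$ stay fixed. Then $G=(\beta\gamma/k)\ln r-s(y)+s(u)$, and

$$\frac{\partial G}{\partial y}=\beta(1-\ln r)-\sigma(y)<\gamma\,(r-r\ln r-1)\leqslant0 .$$

Once $x_-\geqslant X(\beta)$, we have $u=a-(1-a)t$, $y=a+at$ and $w=a$. Now $r$ stays fixed, and

$$G=t\,[\sigma_a\psi(r)-\bar\sigma(t)],\qquad\psi(r)=\frac{r\ln r}{(r-1)(1-a+ar)},\tag{5.6}$$

$$\bar\sigma(t)=\frac{s(a+at)-s(a-(1-a)t)}t=\int_{a-1}^a\sigma(a+tz)\,{\rm d}z .$$

The function $\bar\sigma$ is convex, with $\bar\sigma(0)=\sigma_a$ and $\bar\sigma'(0)=\sinh\sigma_a>0$. Hence it increases with $t$, which proves (b).

**(c) The threshold.** We have $\psi(1)=1$ and $\psi'(1)=1/2-a>0$. By (5.6), $G$ takes positive values when $\lambda$ is close to one. Together with (a) and (b), this shows that the minimum in (5.3) is attained and lies in $(2a,1)$. It also shows that $G<0$ for $\lambda<\lambda_{\rm c}$, and that $G$ takes positive values for each $\lambda>\lambda_{\rm c}$.

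By convexity, $\Lambda<(\beta+\gamma)/2$ and $s(y)-s(u)>(y-u)\,\sigma\big(\tfrac{u+y}2\big)$. So if $G\geqslant0$, the line in (a) exceeds $\sigma$ at the midpoint of $[u,y]$. Therefore

$$u+y<2a,\tag{5.7}$$

which gives $\lambda_{\rm c}>1/2$.

**(d) Counting the extrema.** Where $\tau>0$ and $0<x<1/2$, the derivative $f'$ has the sign of $h=\tau-1/\sigma$. Moreover,

$$h''=c'/c^2,\qquad c'=\sigma\,[(1-2x)\sigma-2].$$

Thus $h''$ has a single simple zero, at the Schottky maximum $x_S<0.1$ of the heat capacity. By the Rolle theorem, $h$ has at most three zeros in $(0,1/2)$, counted with multiplicity. If it has three, the smallest does not exceed $x_S$. Note also that $h\to-\infty$ as $x\to1/2$.

**(e) Coexistence lines.** Suppose $G(\beta,\lambda)\geqslant0$. Choose $\gamma_0\in(0,\gamma]$ so that $(y-u)\Lambda(\beta,\gamma_0)=s(y)-s(u)$. Let $\tau$ be the line through $(u,1/\beta)$ and $(y,1/\gamma_0)$.

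*Then $\tau>0$ on $I$, and $u$ and $y$ are the only maximizers of $f$ on $I$. If $\beta=\sigma(u)$, then in addition $u\leqslant x_S$ and $h>0$ on $(0,u)$.*

Indeed, $h(y)>0$, so $h$ has a zero in $(y,1/2)$. Since $f(u)=f(y)$, it also changes sign in $(u,y)$. There are two cases.

* If $h(u)<0$, then $u=x_-$. The number of zeros in $(u,y)$ is odd and at most two, so it equals one. Hence $f$ first falls and then rises.
* If $h(u)=0$, we have found three zeros. They are then simple, and there are no others. So the signs of $h$ on $(0,y]$ are $+,-,+$. Finally, $\tau(0)>0$, because $1/\sigma$ has infinite slope at the origin.

### 5.3. Solutions with $q\leqslant1$ consist of two phases

By statement 2, we may assume that $\lambda$ tends to a limit in $[a,1)$. Then $y=a/\lambda$.

**Step 1: bounds.** *Suppose that $q\leqslant1$, that (2.4) holds, and that $\langle1/\tau_K\rangle\leqslant\sigma_a$. Then for large $N$ no level is rejected, $\zeta$ is bounded, and $\tau$ is bounded above and away from zero on $I$.*

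Put $y'=\min\{y,1/2\}$, and fix $\delta>0$ with $a+\delta<y'$. The Markov inequality gives

$${\rm Prob}(x\leqslant a+\delta)\geqslant\frac\delta{a+\delta},\qquad{\rm Prob}(\tau_K<\varepsilon)\leqslant\varepsilon\sigma_a .$$

For a small fixed $\varepsilon$, some level therefore has $x\leqslant a+\delta$, $\tau_K\geqslant\varepsilon$ and $p_K\geqslant{\rm const}/n$. Compare it, by (2.6), with the level $\lfloor ny'\rfloor$, whose probability is at most one. We get

$$\int_0^1\frac{{\rm d}z}{\tau_K+\zeta z}\geqslant s(y')-s(a+\delta)-o(1).$$

Hence $\tau_K$ and $\zeta$ are bounded above.

Let $K_0$ be the lowest retained level. If $\zeta>0$ and $\tau_{K_0}<\varepsilon$, every level with $\tau_K\geqslant\varepsilon$ satisfies

$$p_K\leqslant2^n(\tau_{K_0}/\varepsilon)^{n/\zeta}.$$

If $\tau_{K_0}$ tended to zero, these levels would have vanishing total probability, contrary to the Markov bound. So $\tau_{K_0}$ stays away from zero; for $\zeta=0$ this is immediate. A rejected level would imply $\tau_{K_0}\leqslant\zeta/n$, so there is none. In particular, the two options agree for $q\leqslant1$.

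Now take any sequence of solutions with $q\leqslant1$. Along a subsequence, $\theta$ and $\zeta$ converge, and the law of $x$ tends to a measure $\mu$. By (2.6), $\mu$ is supported on the maximizers of $f$, and $S/n\to\max f$. Equations (2.4) and (2.5) become

$$\int x\,{\rm d}\mu=a,\qquad\int g\,{\rm d}\mu=\sigma_a .\tag{5.8}$$

**Step 2: $\mu$ is not concentrated at $a$.** Suppose that $\mu=\delta_a$. Then $a$ is an interior maximizer, so $g(a)=\sigma_a$ and $g'(a)\geqslant\sigma'(a)$.

We use the joint law of section 3. Let $X_0(b)=a+a(1-a)(\sigma_a-b)$ be the tangent to $X$ at $\sigma_a$. The matching equations give, exactly,

$$\langle x-X_0(b)\rangle=-\frac{1-2a}{2N}.\tag{5.9}$$

Fix $b_*\in(0,\sigma_a)$ with $X(b_*)<y$, and split the average at $b_*$.

*The range $b\geqslant b_*$.* The lower truncation can only raise the binomial mean. The upper truncation removes an exponentially small probability, by the Hoeffding bound [11]. Thus $\langle x\,|\,b\rangle\geqslant X(b)\geqslant X_0(b)$, up to an exponentially small error that is uniform in $b$.

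*The range $b<b_*$.* The set $\{x\in I:\ g(x)\leqslant b_*\}$ is empty if $\zeta=0$. Otherwise it lies to the right of $a$, and strict convexity gives there

$$g(x)>\sigma_a+\sigma'(a)(x-a),\qquad\text{i.e.,}\qquad x>X_0(g(x)).$$

By compactness, for large $N$ we have $x>X_0(b)$ whenever $b<b_*$ and $|b-1/\tau_K|$ is smaller than a suitable constant. The shape parameter of the gamma law is at least ${\rm const}\cdot n$. So a larger deviation has exponentially small probability, while $x-X_0(b)$ is bounded in this range.

Altogether, the left-hand side of (5.9) is bounded below by an exponentially small quantity. This contradicts (5.9).

**Step 3: the two phases.** A maximizer $x<y$ has $g(x)\geqslant\sigma(x)$. A maximizer $x>x_-$ has $\sigma(x)\geqslant g(x)>0$. Hence $\mu$ is supported in $(0,1/2)$.

If $g\geqslant\sigma$ on the whole support, step 2 and strict convexity would give $\int g\,{\rm d}\mu>\sigma_a$, contrary to (5.8). Therefore $y$ belongs to the support, $y<1/2$ and $h(y)>0$. So $h$ has a zero in $(y,1/2)$.

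Two further maximizers would produce three more zeros: the upper of the two maximizers, and two intervening minima. This is excluded by (d). Thus there is exactly one further maximizer, $u<a$.

Put $\beta=g(u)$. Either $u>x_-$ and $\beta=\sigma(u)$, or $u=x_-$ and $\beta\geqslant\sigma(u)$. This is the definition of $u$ in (5.1). Equations (5.8) then give $w$ and $g(y)=\gamma$, and $f(u)=f(y)$ gives $G=0$.

Finally,

$$\int_u^yg\,{\rm d}x=\frac{\ln r}\zeta,\qquad\theta=\frac w\beta+\frac{1-w}\gamma,\qquad\max f=f(y)>f(a)=s(a).$$

These relations yield (5.5). They hold for every limit of solutions with $q\leqslant1$. In particular, for $\lambda<\lambda_{\rm c}$ such solutions do not exist at large $N$.

### 5.4. Existence and selection

Let $G(\beta_0,\lambda)>0$. Take the line $\tau_0$ given by (e), with parameters $\theta_0$ and $\zeta_0>0$, and denote its cold phase by $(u_0,w_0)$.

Keep $\zeta=\zeta_0$ fixed. Raising $\theta$ above $\theta_0$ adds a strictly increasing function to $f$, so $y>a$ becomes the only maximizer. Lowering $\theta$ moves all maximizers to $x\leqslant u_0<a$. Hence the solution $\theta$ of (2.4) tends to $\theta_0$, and

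$$B_N(\zeta_0)\to w_0\beta_0+(1-w_0)\gamma_0<\sigma_a=\lim b_N .$$

By step 1, $B_N(\zeta)>\sigma_a>b_N$ at a sufficiently large fixed $\zeta$. By continuity, Problem I has a solution with $\zeta>\zeta_0$.

Together with section 5.3, this proves (5.4). By statement 1, the selected solution is the largest root of $B_N(\zeta)=b_N$. This gives (i) and the subsequential part of (ii). The distance from (2.1) tends to $2$ because that law concentrates at $x=a$.

It remains to identify $\beta$. Let $\tau$ be a limiting line of the selected solutions, and suppose that its $\beta$ is smaller than $\beta_0$.

* At the upper end, $\gamma>\gamma_0$ by (a), so $\tau(y)<\tau_0(y)$.
* At the lower end, $\tau(u_0)>1/\beta_0=\tau_0(u_0)$. This is clear if $u=u_0$. If $u>u_0$, it follows from $h(u_0)>0$ and $\sigma(u_0)\leqslant\beta_0$.

Thus $\zeta<\zeta_0$, which contradicts the selection rule. So $\beta\geqslant\beta_+(\lambda)\equiv\sup\{\beta':G(\beta',\lambda)>0\}$.

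By (b), the largest zero of $G(\cdot,\lambda)$ lies between $\beta_+(\lambda)$ and $\beta_+(\lambda')$ for every $\lambda'>\lambda$. It therefore equals $\beta_+(\lambda)$ at each continuity point of the monotone function $\beta_+$. This completes (ii).

At $L=L_{\rm trans}$, the selected solution obeys (4.1). At $L_{\rm trans}+1$, all its limits obey (5.5). This proves (iii). ∎

### 5.5. Explicit results

**Statement 5.** *Let $1/4\leqslant a<1/2$, i.e., $\Theta\geqslant2J/\ln3$. Define $r_{\rm c}>1$ and $t_{\rm c}>0$ by*

$$\frac1{\ln r_{\rm c}}-\frac1{r_{\rm c}-1}=\frac{ar_{\rm c}}{1-a+ar_{\rm c}},\qquad\bar\sigma(t_{\rm c})=\sigma_a\psi(r_{\rm c}),\tag{5.10}$$

*where $t_{\rm c}$ is the root with $a+at_{\rm c}<1/2$. Then, with $a=M/N$,*

$$\lambda_{\rm c}=\frac1{1+t_{\rm c}},\qquad L_{\rm trans}=\big\lceil\lambda_{\rm c}N-\ell(a)+o(1)\big\rceil,\tag{5.11}$$

*where $\ell(a)$ is given by (A.4). For every $\lambda\in(\lambda_{\rm c},1)$, the limits (5.5) hold with $u=x_-$, $w=a$, and $r$ the larger root of $\sigma_a\psi(r)=\bar\sigma(t)$.*

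*Proof.* The function

$$\ln\psi({\rm e}^z)=z-\ln\int_0^1{\rm e}^{zz'}{\rm d}z'-\ln(1-a+a{\rm e}^z)\tag{5.12}$$

is strictly concave. Its unique maximum is at $z=\ln r_{\rm c}$. Furthermore,

$$\psi(r)\leqslant\frac{\sqrt r}{1-a+ar}\leqslant\cosh\frac{\sigma_a}2,\qquad\bar\sigma(t)\geqslant\sigma_a+t\sinh\sigma_a .$$

For $t\leqslant\sigma_a^2/8<0.151$, we have $y<1/2$ and $x_->0.13>x_S$. The last two bounds show that $t_{\rm c}$ exists and lies in this range.

When $x_->x_S$, property (e) shows that $G<0$ for $\beta\leqslant\sigma(x_-)$. For larger $\beta$, formula (5.6) applies. So $G<0$ for all $\beta$ if $t$ slightly exceeds $t_{\rm c}$. By (b), the same then holds for all $t>t_{\rm c}$.

The ratio $r_{\rm c}$ corresponds to $\beta_{\rm c}=\sigma_ar_{\rm c}/(1-a+ar_{\rm c})$. For small $t$, we have $\beta_{\rm c}>\sigma(x_-)$. Equality cannot occur at any $t\leqslant t_{\rm c}$, since (5.6) would then give $G\geqslant0$ at $\beta=\sigma(x_-)$. Hence (5.6) applies at $\beta_{\rm c}$ for all $t\leqslant t_{\rm c}$, and $\lambda_{\rm c}=1/(1+t_{\rm c})$.

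For $t<t_{\rm c}$, the function $G$ changes sign at the larger root, so there are no exceptional $\lambda$. The constant $\ell$ is derived in appendix A. ∎

In this regime, the whole bath behaves like a single bond. With probability $a$, almost all its bonds carry walls. With probability $1-a$, almost none do.

Appendix B gives the behaviour of the critical fraction at the ends of the temperature range:

$$\lambda_{\rm c}-\frac12\sim\sqrt{\frac{(1-\ln2)\,\Theta}{3J}}\quad(\Theta\to0),\qquad1-\lambda_{\rm c}\sim\frac38\Big(\frac J\Theta\Big)^2\quad(\Theta\to\infty).\tag{5.13}$$

Let us compare these results with the data of [6]. At $a=1/4$, our formulae give $r_{\rm c}\approx2.28$, $\lambda_{\rm c}\approx0.921$ and $\ell\approx27$. For $N=200$, this predicts $L_{\rm trans}\approx157$. The fit $74+44.5\log M$ of [6] gives about $150$. (We read its logarithm as decimal; the natural one would give $L_{\rm trans}>N$.) The leading term alone is $184$, so chains of this size are still far from the limit.

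The two phases are nevertheless visible at that size. For $N=200$, $M=30$ and $L=180$, the values $q^*=0.94418$ and $T^*=2.3545J$ are quoted in [6]. Substituting them into (2.3) gives

$$p_{10}/p_9\approx0.014,\qquad p_{30}/p_{29}\approx2.3,\qquad p_9/p_{30}\approx0.23 .$$

So the distribution peaks at both ends of its range $9\leqslant K\leqslant30$.

## 6. Conclusions and outlook

We have proved that the transition length of Problem I is asymptotically proportional to $N$, and have found the coefficient at all positive temperatures. Above $2J/\ln3$, the constant correction is also known. The transition is produced by the cut-off $K\leqslant M$ and disappears without it.

The results also settle, for this model, whether the matched Rényi ensemble can replace the microcanonical one. Below $\lambda_{\rm c}$, the two agree asymptotically for all bounded observables of the segment. Above $\lambda_{\rm c}$, the selected Rényi state has the correct mean energy and temperature, but its energy fluctuations are of order $N$. The single-phase solution still exists there, and it is the largest-entropy rule that discards it.

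One observation of [6] does not extend to long chains. There, the quotient $\Delta S/\Delta q$ across the jump was found to be close to $-C_V/2$. By statement 4(iii), it is of order $N^2$, while $C_V$ is of order $N$.

Some questions remain open. Below $2J/\ln3$, the remainder in $L_{\rm trans}$ is only shown to be $o(N)$, and a countable set of exceptional $\lambda$ in statement 4(ii) has not been ruled out. We have not treated baths with $m=o(N)$, nor the temperature dependence at fixed $q$ (Problem II of [6]).

## Appendix A. The finite-size shift

Let $1/4\leqslant a<1/2$ and $t\to t_{\rm c}$. We use the exact values $u=K_-/n$, $y=K_+/n$, $\beta=1/\tau_{K_-}$ and $\gamma=1/\tau_{K_+}$, with $r=\beta/\gamma$. Note that $K_+-K_-=m$ and $na=aK_-+(1-a)K_+$.

At $t_{\rm c}$, the only zero of $G$ is $\beta_{\rm c}$. By section 5.3, solutions with $q\leqslant1$ therefore satisfy $(\beta,\gamma)\to(\beta_{\rm c},\beta_{\rm c}/r_{\rm c})$.

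Consider any sequence with this limit that obeys (2.4). In the limit, $f'(u)<0<f'(y)$, and the end points are the only maximizers. By (4.2), the distances of $K$ from the two ends have geometric limiting laws, with geometric tail bounds. The levels in between have exponentially small probability. The limiting mean distances are

$$j_1=\frac1{{\rm e}^{\beta-\sigma(u)}-1},\qquad j_2=\frac1{{\rm e}^{\sigma(y)-\gamma}-1}.$$

By (2.4), the weight of the lower peak is

$$W=a+\frac{aj_1-(1-a)j_2+o(1)}m .$$

The Stirling formula gives

$$\frac W{1-W}=\frac{1+j_1}{1+j_2}\sqrt{\frac{y(1-y)}{u(1-u)}}\;{\rm e}^{m[\Lambda(\beta,\gamma)-\bar\sigma(t)]}\,[1+o(1)].$$

Since $W\to a$, it follows that

$$m[\Lambda-\bar\sigma(t)]=D_1+o(1),\qquad D_1=\ln\left[\frac{a(1+j_2)}{(1-a)(1+j_1)}\sqrt{\frac{u(1-u)}{y(1-y)}}\,\right].\tag{A.1}$$

Next, expand $1/\tau_K$ at both ends, using $\eta=(\beta-\gamma)/(m\beta\gamma)$. Together with (2.2), this yields

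$$\langle1/\tau_K\rangle-b_N=a\beta+(1-a)\gamma-\sigma_a-\frac{D_2+o(1)}m,$$

$$D_2=(\beta-\gamma)(r-1)\Big[aj_1+\frac{(1-a)j_2}r\Big]-(1-\lambda)\sinh\sigma_a .\tag{A.2}$$

Since $a\beta+(1-a)\gamma=\Lambda/\psi(r)$, we arrive at

$$\psi(r)\,[\langle1/\tau_K\rangle-b_N]=\bar\sigma(t)-\sigma_a\psi(r)-\frac{D+o(1)}m .\tag{A.3}$$

Here $D=\psi(r_{\rm c})D_2-D_1$ is evaluated at the critical point.

A solution makes the left-hand side of (A.3) vanish. Since $\psi(r)\leqslant\psi(r_{\rm c})$, it requires $m[\bar\sigma(t)-\bar\sigma(t_{\rm c})]\leqslant D+o(1)$.

Conversely, suppose that $m[\bar\sigma(t)-\bar\sigma(t_{\rm c})]\leqslant D-\delta$ for a fixed $\delta>0$. Put $r=r_{\rm c}$, and fix the common scale of $\beta$ and $\gamma$ by (2.4). The monotonicity argument of section 5.4 shows that $\beta\to\beta_{\rm c}$. Then (A.3) gives $B_N<b_N$ at the corresponding $\zeta>0$, and a solution with $q<1$ exists by continuity.

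Finally, $n(t-t_{\rm c})=N-n/\lambda_{\rm c}$ and $t\bar\sigma'(t)=a\sigma(y)+(1-a)\sigma(u)-\bar\sigma(t)$. The smallest admissible $n$, which equals $L_{\rm trans}$, is therefore given by (5.11), with

$$\ell(a)=\frac{\lambda_{\rm c}\,[\psi(r_{\rm c})D_2-D_1]}{a\sigma(y)+(1-a)\sigma(u)-\bar\sigma(t_{\rm c})}.\tag{A.4}$$

All quantities here are taken at $u=a-(1-a)t_{\rm c}$, $y=a+at_{\rm c}$, $\beta=\beta_{\rm c}$ and $\gamma=\beta_{\rm c}/r_{\rm c}$.

## Appendix B. High and low temperatures

**High temperatures.** Put $\varepsilon=1/2-a\sim J/2\Theta$. For small $\varepsilon$ and $z$, the concave function (5.12) equals $\varepsilon z-z^2/6+o(z^2)$. Hence $\psi(r_{\rm c})-1\sim3\varepsilon^2/2$.

For $t\leqslant\sigma_a^2/8$, we have $\bar\sigma(t)/\sigma_a=1+t\,[1+o(1)]$. Thus $t_{\rm c}\sim3\varepsilon^2/2$, which is the second formula in (5.13).

**Low temperatures.** Let $a\to0$, and take $1/2<\lambda<1-a$, so that $x_-=0$. Put

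$$Y=1/\lambda,\quad\xi=u/a,\quad\kappa=ak,\quad\bar g=\frac{\beta+\gamma}2,\quad d=\frac{\beta-\gamma}{\beta+\gamma}=\frac{\kappa(Y-\xi)}{2\bar g}.$$

For $0<z\leqslant2$, we have $\sigma(az)=\sigma_a-\ln z+O(a)$. For $\gamma>0$, we also have the exact series

$$\Lambda=\bar g\,\Big[1-\sum_{j\geqslant1}\frac{2d^{2j}}{4j^2-1}\Big].$$

Substituting these into (5.2), we obtain

$$\frac Ga=\frac\kappa2\big[(1-\xi)^2-(Y-1)^2\big]+\big[z\ln z-z\big]_\xi^Y-(Y-\xi)\,\bar g\sum_{j\geqslant1}\frac{2d^{2j}}{4j^2-1}+O(a).\tag{B.1}$$

Choose $Y=2-\delta/\sqrt{\sigma_a}$ and $\kappa=(3\delta/8)\sqrt{\sigma_a}$, with $\delta>0$ fixed. Then $\xi$ is exponentially small in $\kappa$, and

$$G/a\to3\delta^2/16-2(1-\ln2).$$

So $G>0$ whenever $\delta^2>32(1-\ln2)/3$. In particular, $\lambda_{\rm c}\to1/2$.

Conversely, take a zero of $G$ at $\lambda_{\rm c}$. By (5.7), $\xi<2-Y\to0$. The condition $\gamma>0$ gives $\kappa=O(\sigma_a)$, so $\bar g\sim\sigma_a$. Keeping only the first term of the series in (B.1), we get

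$$0\leqslant\kappa(2-Y)-\frac{4\kappa^2}{3\sigma_a}[1-o(1)]-2(1-\ln2)+o(1).$$

Maximization over $\kappa$ gives $\sigma_a(2-Y)^2\geqslant32(1-\ln2)/3-o(1)$. The two bounds match. Since $\lambda_{\rm c}-1/2\sim(2-Y)/4$ and $\sigma_a=2J/\Theta$, this proves the first formula in (5.13).
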